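# A short proof of the facet theorem for the cone of exact games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studený and Kratochvíl proved that the facets of the cone of exact games correspond to the indecomposable min-semi-balanced set systems. We give a short, self-contained proof. In suitable coordinates the cone is closed under pointwise maxima, and one identity involving $\max(\cdot,0)$ then determines the linear span of the relevant faces. The argument proves more: the face of a min-semi-balanced system that is not balanced has codimension one plus the number of sets that decompose the system.

## 1. Introduction

### Definitions and the theorem

Let $N$ be a set of $n\ge 3$ players and let $\mathcal I=\mathcal P(N)\setminus\{\emptyset,N\}$. Write $\chi_S\in\mathbb R^N$ for the incidence vector of $S$, and $y(S)=\sum_{i\in S}y_i$ for $y\in\mathbb R^N$.

A *game* is a function $m:\mathcal P(N)\to\mathbb R$ with $m(\emptyset)=0$. Its *core* consists of the $y\in\mathbb R^N$ with $y(N)=m(N)$ and $y(S)\ge m(S)$ for all $S$. The game is *exact* [9] if for every $T\subseteq N$ some core vector has $y(T)=m(T)$. The exact games form a cone $\mathcal E(N)$.

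Call $\lambda\in\mathbb R^{\mathcal I}$ a *dependence* if
$$\sum_{S\in\mathcal I}\lambda_S\chi_S=r\chi_N\quad\text{for some }r\in\mathbb R. \tag{1}$$
It is *semi-conic* if at most one $\lambda_S$ is negative. For a nonempty system $\mathcal S\subseteq\mathcal I$, the definitions of [11] read as follows.

- $\mathcal S$ is *balanced* if it is the support of a nonnegative dependence.
- $\mathcal S$ is *semi-balanced* if it is the support of a semi-conic dependence. It is *min-semi-balanced* if it is inclusion-minimal with this property.
- A set $E\in\mathcal I\setminus\mathcal S$ *decomposes* $\mathcal S$ if some dependence supported in $\mathcal S\cup\{E\}$ is negative at $E$ and nonnegative on $\mathcal S$. We write $d(\mathcal S)$ for the number of such sets $E$.
- A min-semi-balanced system $\mathcal S$ is *indecomposable* if it is not balanced and $d(\mathcal S)=0$.

If $\mathcal S$ is min-semi-balanced and not balanced, then exactly one semi-conic dependence $\lambda$ supported in $\mathcal S$ has $\sum_S\lambda_S=1$ (Lemma 3 below). With $r$ as in (1), put
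$$\theta_{\mathcal S}(S)=-\lambda_S\quad(S\in\mathcal I),\qquad \theta_{\mathcal S}(N)=r,\qquad \theta_{\mathcal S}(\emptyset)=1-r .$$

**Theorem A** (Studený–Kratochvíl [11, Theorem 18]). *Let $\theta\in\mathbb R^{\mathcal P(N)}$ satisfy $\sum_{S\subseteq N}\theta(S)=0$ and $\sum_{S\in\mathcal I}\theta(S)=-1$. The inequality $\langle\theta,m\rangle\ge0$ defines a facet of $\mathcal E(N)$ if and only if $\theta=\theta_{\mathcal S}$ for an indecomposable min-semi-balanced system $\mathcal S$.*

### Previous work

Csóka, Herings and Kóczy [2] and Lohmann, Borm and Herings [7] described $\mathcal E(N)$ by redundant systems of linear inequalities. The latter authors also showed that the inequalities of balanced systems can be omitted. Kroupa and Studený [6] found the facets of the larger cone of totally balanced games.

The only earlier proof of Theorem A that I know is the one in [11]. It determines the vertices of a dual polytope, defined as the convex hull of a family of auxiliary polytopes. Its main step is an equivalence of seven conditions, which rests on an induction over hyperplane sections.

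The geometric viewpoint used here has precedents. Cones of support vectors of polytopes with prescribed normals were studied by McMullen [8] and by Fillastre and Izmestiev [3], who describe them using circuits with at most one negative coefficient. For the cone of convex functions on a finite point set, the facets come from "almost-empty" simplices; see Blekherman et al. [1, §3] and, in dual form, Forsgård and de Wolff [4, §3]. Closure under maxima is also central in [1]. I claim no novelty for this framework, or for the principle that empty circuits give facets. Point sets correspond to vector configurations in an open half-space, whereas the configuration below is centrally symmetric. None of these results is used in the proof.

### What is new

The contribution is a short proof of Theorem A, which also gives the following refinement. Codimension is taken in the space of games.

**Theorem B.** *If $\mathcal S$ is min-semi-balanced and not balanced, then $\langle\theta_{\mathcal S},m\rangle\ge0$ defines a face of $\mathcal E(N)$ of codimension exactly $1+d(\mathcal S)$.*

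The proof uses no dual polytopes, no classification of vertices and no induction. Lemmas 1–3 are known facts, reproved in a few lines each. The main step is Lemma 4. They replace the following parts of [11].

| In [11] | Here |
|---|---|
| Lemmas 7, 8, Corollary 10, Appendices B, C, and two lemmas from [6] | Lemma 1 |
| Lemmas 13, 15 and Corollaries 14, 16 | Lemma 2 |
| Lemmas 1, 2 and Appendix A | Lemma 3 |
| Lemmas 17, 20 and Appendix D | Lemma 4 |

Besides linear algebra, we use only four textbook facts [10, Chapters 7–8].

- *Farkas.* A finite system of inequalities $\langle a_k,x\rangle\le b_k$ and equations $\langle a_k,x\rangle=b_k$ is solvable if and only if $\sum\lambda_kb_k\ge0$ whenever $\sum\lambda_ka_k=0$ and the multipliers of the inequalities are nonnegative.
- *Minkowski–Weyl.* A convex cone is finitely generated if and only if it is defined by finitely many homogeneous linear inequalities.
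- *Carathéodory.* A nonnegative combination of vectors is a positive combination of a linearly independent subfamily.
- *Facets.* If a full-dimensional cone is defined by finitely many linear inequalities, then each facet is defined by one of them. The inequality of a facet is unique up to a positive factor.

## 2. Exact games as maxima of linear functions

For $S\in\mathcal I$ put
$$v_S=\chi_S-\tfrac{|S|}{n}\chi_N\ne0 .$$
This is the projection of $\chi_S$ orthogonal to $\chi_N$. Hence $\lambda$ is a dependence if and only if $\sum_S\lambda_Sv_S=0$.

Call $\ell\in\mathbb R^{\mathcal I}$ *linear* if $\ell(S)=\langle x,v_S\rangle$ for some $x\in\mathbb R^N$. Dependences are orthogonal to linear functions. Let
$$H=\{\max(\ell_1,\dots,\ell_k):\ k\ge1,\ \ell_1,\dots,\ell_k\text{ linear}\}\subseteq\mathbb R^{\mathcal I},$$
with maxima taken pointwise. The set $H$ is closed under sums, nonnegative multiples and maxima. A function $h$ lies in $H$ if and only if
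$$\text{for each }T\in\mathcal I\text{ there is a linear }\ell\le h\text{ with }\ell(T)=h(T). \tag{2}$$

Given a game $m$, put $h_m(S)=\frac{|S|}{n}m(N)-m(S)$ for $S\in\mathcal I$. Since $v_S\perp\chi_N$, every linear function can be written as $\ell(S)=-\langle y,v_S\rangle$ with $y(N)=m(N)$. For any such $y$,
$$h_m(S)-\ell(S)=y(S)-m(S).$$
So (2) holds for $h_m$ precisely when $m$ is exact. The linear isomorphism $m\mapsto(m(N),h_m)$ therefore identifies $\mathcal E(N)$ with $\mathbb R\times H$. For a dependence (1) we have $\sum_S\lambda_S|S|=rn$, and thus
$$\langle\lambda,h_m\rangle=r\,m(N)-\sum_{S\in\mathcal I}\lambda_S\,m(S). \tag{3}$$
It now suffices to study $H$. Write $F_\lambda=\{h\in H:\langle\lambda,h\rangle=0\}$.

**Lemma 1.** *$H$ is a full-dimensional polyhedral cone. Every semi-conic dependence $\lambda$ satisfies $\langle\lambda,h\rangle\ge0$ on $H$, and every facet of $H$ is $F_\lambda$ for some nonzero semi-conic dependence $\lambda$.*

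*Proof.* Let $D_T$ be the cone of dependences that are nonnegative outside $T$. By Farkas's lemma, the condition in (2) holds at $T$ if and only if $\langle\lambda,h\rangle\ge0$ for all $\lambda\in D_T$. Each $D_T$ is finitely generated, so finitely many of these inequalities define $H$.

The unanimity games $u_R(S)=\min_{i\in R}\chi_S(i)$, for $\emptyset\ne R\subseteq N$, are exact, as the core vectors $\chi_{\{i\}}$, $i\in R$, show. They form a basis of the space of games, being triangular with respect to inclusion. So $H$ is full-dimensional, and each facet is defined by one of the inequalities above. ∎

**Lemma 2.** *If $\lambda\ge0$ is a nonzero dependence, then $F_\lambda$ is not a facet.*

*Proof.* Scale $\lambda$ so that $\lambda_Z=1$ for some $Z$. Define $R,U\in\mathcal I$ as follows.

- If $|Z|=1$, take $i\notin Z$, $R=\{i\}$ and $U=Z\cup\{i\}$. Here we use $n\ge3$.
- If $|Z|\ge2$, take $i\in Z$, $R=N\setminus\{i\}$ and $U=Z\setminus\{i\}$.

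In both cases $Z,R,U$ are distinct and $v_Z+v_R-v_U=0$. Call this dependence $\rho$. Both $\rho$ and $\lambda-\rho$ are semi-conic, since the latter can be negative only at $R$. By Lemma 1 both are nonnegative on $H$, so both vanish on $F_\lambda$. As $\rho$ has entries of both signs, it is not a multiple of $\lambda$. Hence $F_\lambda$ has codimension at least 2. ∎

## 3. Dependences with one negative entry

In this section $\lambda$ is a dependence with exactly one negative entry, $\lambda_T$. Put
$$\mathcal B=\{S:\lambda_S>0\},\qquad \mathcal S=\mathcal B\cup\{T\}.$$
Call $\mathcal B$ *independent* if the vectors $v_S$, $S\in\mathcal B$, are linearly independent.

**Lemma 3.**

(a) *$\sum_S\lambda_S>0$.*

(b) *$\mathcal S$ is min-semi-balanced if and only if $\mathcal B$ is independent. In that case every dependence supported in $\mathcal S$ is a multiple of $\lambda$, and $\mathcal S$ is not balanced.*

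*Proof.* (a) Since $v_T\neq0$, there is some $B\in\mathcal B$. As $B\ne T$, we can choose $i\in T$ and $j\notin T$ such that $i\notin B$ or $j\in B$. By (1),
$$\sum_S\lambda_S=\sum_S\lambda_S\,\bigl(1-\chi_S(i)+\chi_S(j)\bigr).$$
The bracket is always nonnegative, is zero for $S=T$, and is positive for $S=B$.

(b) If $\mathcal B$ is independent, a dependence supported in $\mathcal S$ is determined by its entry at $T$, so it is a multiple of $\lambda$. Hence $\mathcal S$ is minimal. It is not balanced because $\lambda$ has entries of both signs.

If $\mathcal B$ is not independent, Carathéodory's theorem writes $v_T$ as a positive combination over a proper subfamily $\mathcal B'\subsetneq\mathcal B$. Then $\mathcal B'\cup\{T\}$ is a smaller semi-balanced system. ∎

Now define
$$K=\operatorname{cone}\{v_S:S\in\mathcal B\},\qquad \mathcal A=\{S\in\mathcal I:v_S\in K\},$$
$$L=\{h\in\mathbb R^{\mathcal I}: h\text{ agrees on }\mathcal A\text{ with some linear function}\}.$$
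Since $v_T\in K$, a set $E\in\mathcal I\setminus\mathcal S$ decomposes $\mathcal S$ if and only if $v_E\in K$. Thus $|\mathcal A|=|\mathcal B|+1+d(\mathcal S)$. The restrictions of linear functions to $\mathcal A$ form a space of dimension $\dim K$. Therefore
$$\operatorname{codim}L=|\mathcal A|-\dim K=1+\bigl(|\mathcal B|-\dim K\bigr)+d(\mathcal S). \tag{4}$$
The term $|\mathcal B|-\dim K$ is nonnegative, and it vanishes exactly when $\mathcal B$ is independent.

**Lemma 4.**

(a) *$F_\lambda=H\cap L$.*

(b) *If $\mathcal B$ is independent, then $F_\lambda$ spans $L$.*

*Proof.* (a) The dependence $\lambda$ is supported in $\mathcal A$, so it is orthogonal to $L$. Hence $H\cap L\subseteq F_\lambda$.

Conversely, let $h\in F_\lambda$. Both $F_\lambda$ and $L$ are invariant under adding linear functions, so by (2) we may assume $h\ge0$ and $h(T)=0$. Then $\langle\lambda,h\rangle=0$ forces $h=0$ on $\mathcal B$. Every linear $\ell\le h$ is therefore nonpositive on $\mathcal B$, and hence on $\mathcal A$. Since $h\geq 0$ is a maximum of such functions, $h=0$ on $\mathcal A$. So $h\in L$.

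(b) We first find $g\in H$ that is negative on $\mathcal A$ and positive on $\mathcal I\setminus\mathcal A$. Write
$$K=\{v\in\mathbb R^N:\langle x_j,v\rangle\le0\text{ for }j=1,\dots,k\}.$$
By independence there is $z$ with $\langle z,v_S\rangle=1$ for all $S\in\mathcal B$. Then $\langle z,v_S\rangle>0$ for all $S\in\mathcal A$, because $v_S\in K\setminus\{0\}$. For small $\varepsilon>0$, the function
$$g(S)=\max_j\,\langle x_j-\varepsilon z,\,v_S\rangle$$
has the required signs.

Now let $h\in H$ be arbitrary. For small $\delta>0$, the function $g+\delta h\in H$ has the same signs as $g$. Hence
$$\max(g+\delta h,\,0)-\max(g,\,0)=\begin{cases}0&\text{on }\mathcal A,\\ \delta h&\text{on }\mathcal I\setminus\mathcal A.\end{cases} \tag{5}$$
Both maxima lie in $H$ and vanish on $\mathcal A$, so both lie in $F_\lambda$. Since $H$ spans $\mathbb R^{\mathcal I}$, identity (5) shows that the span of $F_\lambda$ contains every function vanishing on $\mathcal A$. It also contains the linear functions. Together these span $L$. ∎

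## 4. Proof of the theorems

**Proof of Theorem B.** Since $\mathcal S$ is semi-balanced and not balanced, it is the support of a dependence $\lambda$ with exactly one negative entry. By Lemma 3, $\mathcal B$ is independent, and after positive scaling $\lambda$ is the dependence defining $\theta_{\mathcal S}$. By (3),
$$\langle\theta_{\mathcal S},m\rangle=\langle\lambda,h_m\rangle .$$
So the inequality is valid by Lemma 1, and its face corresponds to $\mathbb R\times F_\lambda$. By Lemma 4(b) and (4), this face has codimension $1+d(\mathcal S)$. ∎

**Proof of Theorem A.** If $\mathcal S$ is indecomposable, then $\theta_{\mathcal S}$ defines a facet by Theorem B.

Conversely, let $\theta$ define a facet. By Lemmas 1 and 2, this facet corresponds to $\mathbb R\times F_\lambda$ for a dependence $\lambda$ with exactly one negative entry. Lemma 4(a) gives $\operatorname{codim}L\le1$. By (4), $\mathcal B$ is independent and $d(\mathcal S)=0$. By Lemma 3(b), $\mathcal S$ is an indecomposable min-semi-balanced system.

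By Lemma 3(a) and (3), $\theta_{\mathcal S}$ defines the same facet as $\theta$. As $\mathcal E(N)$ is full-dimensional in the space of games, $\theta$ and $\theta_{\mathcal S}$ agree on nonempty sets up to a positive factor. Both sum to $-1$ over $\mathcal I$, so the factor is 1. Both sum to $0$ over $\mathcal P(N)$, so they also agree at $\emptyset$. ∎

## 5. Two remarks

**An example.** Let $N=\{1,2,3,4\}$ and $\mathcal S=\{1,2,3,123\}$, with the inequality $m(123)\ge m(1)+m(2)+m(3)$. The sets that decompose $\mathcal S$ are $12$, $13$ and $23$, so the face has codimension 4. By Lemma 4, its span is the space of games that are additive on the subsets of $\{1,2,3\}$.

**Totally balanced games.** A game is totally balanced if and only if it is a pointwise minimum of finitely many additive games [5]. Take $\mathcal I=\mathcal P(N)\setminus\{\emptyset\}$, $v_S=\chi_S$ and $h_m=-m$, and let "dependence" mean $\sum_S\lambda_S\chi_S=0$. Then $H$ is the negative of the cone of totally balanced games. The proofs of Lemma 1, Lemma 4 and (4) apply unchanged, and now there is no nonzero nonnegative dependence.

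Hence the facets of that cone are given exactly by the inequalities $m(T)\ge\sum_{S\in\mathcal B}\lambda_Sm(S)$ in which

- $\chi_T=\sum_{S\in\mathcal B}\lambda_S\chi_S$, with $\emptyset\neq T\notin\mathcal B$ and all $\lambda_S>0$;
- the vectors $\chi_S$, $S\in\mathcal B$, are linearly independent;
- their cone contains no $\chi_E$ with $E\notin\mathcal B\cup\{\emptyset,T\}$.

These are the inequalities of the irreducible min-balanced systems, as defined in [11, §8.2]. So the same argument recovers the main theorem of [6].

## References

1. G. Blekherman, F. Rincón, R. Sinn, C. Vinzant, J. Yu, *Moments, sums of squares, and tropicalization*, arXiv:2203.06291.
2. P. Csóka, P. J.-J. Herings, L. Á. Kóczy, *Balancedness conditions for exact games*, Math. Methods Oper. Res. 74 (2011), 41–52.
3. F. Fillastre, I. Izmestiev, *Shapes of polyhedra, mixed volumes and hyperbolic geometry*, Mathematika 63 (2017); arXiv:1310.1560.
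4. J. Forsgård, T. de Wolff, *The algebraic boundary of the sonc cone*, arXiv:1905.04776.
5. E. Kalai, E. Zemel, *Totally balanced games and games of flow*, Math. Oper. Res. 7 (1982), 476–478.
6. T. Kroupa, M. Studený, *Facets of the cone of totally balanced games*, Math. Methods Oper. Res. 90 (2019); arXiv:1812.00576.
7. E. Lohmann, P. Borm, P. J.-J. Herings, *Minimal exact balancedness*, Math. Social Sci. 64 (2012), 127–135.
8. P. McMullen, *Representations of polytopes and polyhedral sets*, Geom. Dedicata 2 (1973), 83–99.
9. D. Schmeidler, *Cores of exact games, I*, J. Math. Anal. Appl. 40 (1972), 214–225.
10. A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.
11. M. Studený, V. Kratochvíl, *Facets of the cone of exact games*, Math. Methods Oper. Res. 95 (2022); arXiv:2103.02414. Numbering refers to the arXiv version.
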